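\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\operatorname{Exp}(1)}

\title[The Bak--Sneppen stationary limit]{A Short Proof of the Stationary
Limit of the Bak--Sneppen Model on \(\Z^d\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\'enard recently proved that the stationary fitnesses of the Bak--Sneppen
model on \((\Z/N\Z)^d\) are asymptotically independent, with law
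\(t_c+\Exp\) in exponential coordinates. We give a short, self-contained
proof of this theorem.

The proof works on the torus, with the first two moments of the avalanche
range. One differential inequality for the mean range replaces both the
sharpness theorem and the covering theorem of the original argument, and a
second-moment bound replaces the exponential moments. No reflection symmetry
is used, so the result extends to every finite update set that contains the
origin and generates \(\Z^d\). Sharpness of the avalanche transition is
recovered afterwards from the same inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

In the evolution model of Bak and Sneppen \cite{BS}, the least fit site of a
finite graph is repeatedly selected, and its fitness is resampled together
with those of its neighbours. Simulations show that a large system in
equilibrium keeps almost all its fitnesses above a deterministic level. The
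standard way to study this is to cut the trajectory into avalanches, the
excursions of the minimal fitness below a given level \cite{Maslov,PMB}.

On the cycle, Meester and Znamenski \cite{MZ03,MZ04} derived the limiting
stationary law under the assumption that the mean range of an avalanche
diverges at the level where infinite avalanches appear. H\'enard \cite{H}
proved this sharpness statement in every dimension. He completed it with a
covering theorem for supercritical avalanches and with exponential moments
for subcritical ones, and so obtained the stationary limit on
\(d\)-dimensional tori. We show that the limit can be reached without any of
these three results.

Fix \(d\ge1\) and a finite set \(\cN\) that contains \(0\) and generates the
group \(\Z^d\). Put
\[
m:=|\cN|\ge2,\qquad \Lambda_N:=(\Z/N\Z)^d,\qquad V:=N^d .
\]
We always take \(N\) so large that \(\cN\) projects injectively to
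\(\Lambda_N\). An \emph{update at \(x\)} refreshes each site of \(x+\cN\)
with a new independent \(\Exp\) fitness. The Bak--Sneppen chain, defined on
configurations with distinct values, updates at the site of minimal fitness
at each step. The nearest-neighbour model is the case
\(\cN=\{0,\pm e_1,\dots,\pm e_d\}\). The chain has a unique stationary law
\(\pi_N\) (Proposition~\ref{prop:ergodic}). For \(x\in\Z^d\), write
\(F_{N,x}\) for the fitness at \(x\) modulo \(N\) under \(\pi_N\).

\begin{theorem}[Stationary limit]
\label{thm:main}
There is a level \(t_c\in(0,\infty)\) with the following property. For all
distinct \(x_1,\dots,x_k\in\Z^d\), as \(N\to\infty\),
\[
(F_{N,x_1},\dots,F_{N,x_k})\xrightarrow{\ \mathrm d\ }
(t_c+E_1,\dots,t_c+E_k),
\]
with \(E_1,\dots,E_k\) independent and \(\Exp\).
\end{theorem}

For the nearest-neighbour model this is \cite[Theorem~1.1]{H}, and \(t_c\) is
the same level, which we now define. A \emph{\(t\)-avalanche} begins with an
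update at \(0\) in a configuration whose fitnesses all exceed \(t\). It
continues to update at the minimum for as long as the minimum is at most
\(t\). Its duration is the number of updates, and its range is the set of
refreshed sites. On \(\Z^d\), denote the duration by \(\eta(t)\) and the
cardinality of the range by \(r(t)\). Set
\[
R(t):=\E r(t),\qquad D(t):=\E\eta(t),\qquad
\theta(t):=\Pp(r(t)=\infty),
\]
and
\[
t_c:=\sup\{t\ge0:R(t)<\infty\}.
\]
A subscript \(N\) indicates the corresponding quantity on \(\Lambda_N\).

The next result is not used for Theorem~\ref{thm:main}. We include it
because it follows quickly from the same estimates.

\begin{theorem}[Avalanche sharpness]
\label{thm:sharp}
For \(t<t_c\), we have \(D(t)<\infty\), \(\theta(t)=0\) and
\(R(t)\le 60m/(t_c-t)\). For \(t>t_c\), we have \(D(t)=R(t)=\infty\) and
\(\theta(t)>0\).
\end{theorem}

\begin{remark}
For the nearest-neighbour model this is \cite[Theorem~1.2]{H}, except that
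the constant there is \(10\) instead of \(60m\). The covering theorem and
the exponential moments of \cite{H} are bypassed here, and we do not
reprove them.
\end{remark}

\subsection{Proof strategy}

Watch the chain at a typical late time, and let \(G_N(t)\) be the mean
proportion of sites already refreshed by the \(t\)-avalanche in progress. By
the locking-threshold representation of \cite{MZ04}, it suffices to prove
that \(G_N(t)\to0\) for \(t<t_c\) and \(G_N(t)\to1\) for \(t>t_c\). There are
three steps. Fix a small \(\eps>0\), and put
\[
K:=(1-2\eps)V,\qquad \chi_N(t):=\E[r_N(t);\,r_N(t)<K].
\]

\medskip
\noindent\textbf{1. Growth of the mean range.}
Raising the level grafts independent avalanches onto the sites of the range.
If the range has fewer than \(K\) sites and the graft is at least as large,
then on average a fixed fraction of the graft is new. This gives
\(R_N'\ge c_\eps\chi_NR_N\). Since \(\int R_N'/R_N^2\) is small once \(R_N\)
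is large, \(\chi_N\) is negligible compared with \(R_N\) at most levels
above \(t_c\).

\medskip
\noindent\textbf{2. Comparison of two durations.}
As a function of the level, the mean duration has logarithmic derivative
\(R_N\). The mean time that an avalanche spends with fewer than \(K\)
refreshed sites has logarithmic derivative at most \(\chi_N\). By the first
step, the second duration is negligible compared with the first above
\(t_c\), so \(G_N(t)\to1\). We never need a large avalanche to have
probability bounded away from zero, which is why sharpness and covering drop
out.

\medskip
\noindent\textbf{3. A second moment below \(t_c\).}
A continuity argument bounds \(\E[r_N(t)^2]\) uniformly in \(N\), and this
yields \(G_N(t)=O(1/V)\).

\subsection{Relation with earlier work}

The hierarchy of avalanches and the identity \(D_N'=R_ND_N\) come from
\cite{Maslov,PMB,MZ03,MZ04}, and the locking thresholds from \cite{MZ04}. We
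prove these facts again in the form we need. The ergodicity argument follows
\cite[Proposition~6.1]{H}.

Two ideas of Section~\ref{sec:growth} are taken from \cite{H}. One is to keep
only the grafts at least as large as the current range, count the sites they
create, and symmetrize. The other is to use the subadditivity of the
translation boundary. The counting lemma \cite[Lemma~3.2]{H} depends on an
ordering of \(\Z^d\), which has no analogue on the torus. Our substitute,
Lemma~\ref{lem:creation}, adapts a classical argument showing that the almost
periods of a set form a subgroup when there are many of them; it goes back to
Fournier \cite{Fournier}, and such sets are discussed in \cite[Chapter~2]{TV}.
The new points are this use of it on the torus and the comparison of
durations in Proposition~\ref{prop:bounds}.

For the one-sided model on \(\Z\), a Riccati inequality for the mean range
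appears in \cite{Hone}. Section~\ref{sec:sharp} follows the plan of that
paper: bound the second moment by a power of the first, and deduce survival
from the resulting heavy tail.

\subsection*{Disclosure on the use of AI}
This paper was written by an AI model.

\subsection{Organization of the paper}

Section~\ref{sec:hierarchy} proves a formula for derivatives in the level.
Section~\ref{sec:growth} gives the growth inequality, and
Section~\ref{sec:sub} the subcritical bound. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:stationary}, and Theorem~\ref{thm:sharp} in
Section~\ref{sec:sharp}.

\section{Avalanche hierarchy and moment inequalities}
\label{sec:hierarchy}

Let \((U_{j,e})_{j\ge1,\,e\in\cN}\) be independent \(\Exp\) variables. If the
\(j\)-th update takes place at \(x\), it puts \(U_{j,e}\) at \(x+e\). We use
the same variables for all levels, on \(\Z^d\) and on every torus. The
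initial fitnesses do not influence an avalanche, so for \(s\le t\) the
\(s\)-avalanche is an initial segment of the \(t\)-avalanche. In particular,
ranges and durations are nondecreasing in the level, with \(r_N(0)=m\) and
\(\eta_N(0)=1\).

Each site of a range is joined to \(0\), inside the range, by a path with
steps in \(\cN\). Ranges with fewer than \(L+m\) sites therefore lie in a
fixed finite box, which projects injectively to \(\Lambda_N\) for large
\(N\). For such \(N\), the avalanches on \(\Z^d\) and on \(\Lambda_N\)
coincide until they stop or have refreshed at least \(L\) sites. Hence, for
every \(L\) and all \(N\ge N_0(L)\),
\begin{equation}
\label{eq:local}
r_N(t)\wedge L=r(t)\wedge L\qquad\text{for all }t\ge0 .
\end{equation}
Taking expectations and letting \(N\to\infty\), then \(L\to\infty\), gives
\begin{equation}
\label{eq:fatou}
R(t)\le\liminf_{N\to\infty}R_N(t).
\end{equation}

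For the rest of this section \(N\) is fixed. With probability \(e^{-mVt}\),
all the values drawn in \(V\) consecutive updates exceed \(t\). Each of these
updates then removes a fitness at most \(t\), if there is one, and creates
none. So, from any configuration,
\begin{equation}
\label{eq:recovery}
\E[\text{number of updates until all fitnesses exceed }t]\le Ve^{mVt}.
\end{equation}

The \emph{history} of the \(t\)-avalanche on \(\Lambda_N\) is the sequence
\(\omega(t)=(x_1,\dots,x_{\eta_N(t)})\) of the sites at which it updates,
with \(x_1=0\). Its range is
\(\xi_N(t)=\{x_1,\dots,x_{\eta_N(t)}\}+\cN\).

\begin{lemma}[Regeneration]
\label{lem:regeneration}
Given \(\omega(t)\), the fitnesses on \(\xi_N(t)\) at the end of the
avalanche are independent with law \(t+\Exp\).
\end{lemma}

\begin{proof}
Fix a possible history \(w=(x_1,\dots,x_n)\), and update at these sites in
this order. Call \(U_{j,e}\), \(j\le n\), \emph{final} if it has not been
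overwritten after the \(n\) updates. Each site of the range carries one final
variable. Since \(0\in\cN\), the value found at \(x_j\) just before update
\(j\) is not final. Thus \(\omega(t)=w\) holds exactly when
\begin{enumerate}
\item every final variable exceeds \(t\), and
\item for \(2\le j\le n\), the value at \(x_j\) just before update \(j\) is at
most \(t\) and is the smallest non-final variable then present.
\end{enumerate}
The second condition does not involve the final variables. The claim follows
from the lack of memory of the exponential law.
\end{proof}

For finite sequences of sites \(w\) and \(\tilde w\), let
\(w\oplus_x\tilde w\) denote \(w\) followed by the translate of \(\tilde w\)
by \(x\). A tilde on a random object denotes an independent copy.

\begin{proposition}[Grafting formula]
\label{prop:graft}
Let \(f\) be a real function of finite sequences in \(\Lambda_N\) that
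changes by a bounded amount when one site is appended. Then
\(t\mapsto\E f(\omega(t))\) is locally Lipschitz, and its right derivative is
\[
\E\sum_{x\in\xi_N(t)}
\Bigl(f\bigl(\omega(t)\oplus_x\tilde\omega(t)\bigr)-f(\omega(t))\Bigr).
\]
\end{proposition}

\begin{proof}
Let \(0<h\le1\). The error terms below are uniform for bounded \(t\). Build
\(\tilde\omega\) from the variables \(U_{j,e}\) with \(j>\eta_N(t)\); it is
independent of the \(t\)-avalanche and of its terminal fitnesses. Consider
the sites of \(\xi_N(t)\) whose terminal fitness lies in \((t,t+h]\).

If there is none, then \(\omega(t+h)=\omega(t)\). If \(x\) is the only one,
then \(\omega(t+h)=\omega(t)\oplus_x\tilde\omega(t+h)\). By
Lemma~\ref{lem:regeneration}, given \(\omega(t)\), this has probability
\(h+O(h^2)\) for each \(x\in\xi_N(t)\). There are two or more such sites with
probability \(O(h^2)\), and the conditional mean change of \(f\) is then
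bounded, by \eqref{eq:recovery}. Therefore
\[
\E f(\omega(t+h))-\E f(\omega(t))
=h\,\E\sum_{x\in\xi_N(t)}
\Bigl(f\bigl(\omega(t)\oplus_x\tilde\omega(t+h)\bigr)-f(\omega(t))\Bigr)
+O(h^2).
\]
The right side is \(O(h)\) by \eqref{eq:recovery}, which proves the Lipschitz
property. Taking for \(f\) the length gives
\(\E[\eta_N(t+h)-\eta_N(t)]=O(h)\). So replacing \(\tilde\omega(t+h)\) by
\(\tilde\omega(t)\) in the display costs only \(O(h^2)\).
\end{proof}

From now on a prime denotes the right derivative in the level. The functions
we differentiate are locally Lipschitz, so differential inequalities can be
integrated.

Put \(S_N(t):=\E[r_N(t)^2]\). A graft adds \(\tilde\eta_N\) to the duration
and at most \(\tilde r_N\) sites to the range. Applying
Proposition~\ref{prop:graft} to the duration, to the size of the range and to
its square, we get
\begin{equation}
\label{eq:moments}
D_N'=R_ND_N,\qquad R_N'\le R_N^2,\qquad
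S_N'\le\E\bigl[r_N(2r_N\tilde r_N+\tilde r_N^2)\bigr]=3R_NS_N .
\end{equation}
In particular,
\begin{equation}
\label{eq:integrated}
D_N(t)=\exp\Bigl\{\int_0^tR_N\Bigr\},\qquad
S_N(t)\le m^2\exp\Bigl\{3\int_0^tR_N\Bigr\}.
\end{equation}
The inequality \(R_N'\le R_N^2\) gives \(R_N(t)\le m/(1-mt)\) for \(t<1/m\).
By \eqref{eq:fatou}, it follows that \(t_c\ge1/m\).

\section{Finite-volume growth}
\label{sec:growth}

Fix \(0<\eps\le1/15\), and put
\[
K:=(1-2\eps)V,\qquad \chi_N(t):=\E[r_N(t);\,r_N(t)<K],\qquad
C_\eps:=\frac{4m}{\eps}.
\]
All the geometry of the proof is in the following lemma.

\begin{lemma}[Creation on the torus]
\label{lem:creation}
Let \(A,T\subset\Lambda_N\) and \(B=T+\cN\). If \(0<|A|\le|B|\) and
\(|A|<K\), then
\[
\sum_{x\in A}|(x+B)\setminus A|\ge\frac{\eps}{2m}\,|A|\,|B| .
\]
\end{lemma}

\begin{proof}
For \(z\in\Lambda_N\) and \(j\ge1\), set
\[
\beta(z):=\frac{|(A+z)\setminus A|}{|A|}
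=\frac{|(A+z)\triangle A|}{2|A|}\in[0,1],
\qquad H_j:=\{z:\beta(z)\le j\eps\}.
\]
The function \(\beta\) is even and subadditive, and
\(\sum_z|(A+z)\cap A|=|A|^2\) reads \(\sum_z(1-\beta(z))=|A|\). Hence
\begin{equation}
\label{eq:H}
H_i\pm H_j\subset H_{i+j},\qquad (1-j\eps)|H_j|\le|A| .
\end{equation}
The sum in the statement equals \(|A|\sum_{z\in B}\beta(z)\), which is at
least \(\eps|A|\,|B\setminus H_1|\). Suppose the conclusion fails. Then
\begin{equation}
\label{eq:few}
|B\setminus H_1|<\frac{|B|}{2m}.
\end{equation}

First, \(H_2\) is a subgroup. Indeed, \eqref{eq:few} and \(m\ge2\) give
\(|H_1|>\frac34|A|\), while \eqref{eq:H} gives \(|H_5|\le\frac32|A|\). For
\(z\in H_4\), the two subsets \(H_1\) and \(z+H_1\) of \(H_5\) must therefore
meet, so \(z\in H_1-H_1\subset H_2\). Thus \(H_2-H_2\subset H_4\subset H_2\).

Next, \(H_2\) contains every \(e\in\cN\). Both \(T\) and \(T+e\) lie in
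\(B\), and \(|T|\ge|B|/m>2|B\setminus H_1|\). So some \(u\in T\) has both
\(u\) and \(u+e\) in \(H_1\), and \(e\in H_1-H_1\subset H_2\).

As \(\cN\) generates \(\Lambda_N\), we conclude that \(H_2=\Lambda_N\). Then
\eqref{eq:H} gives \(|A|\ge K\), a contradiction.
\end{proof}

\begin{proposition}[Growth inequality]
\label{prop:growth}
At every level,
\begin{equation}
\label{eq:growth}
\chi_NR_N\le C_\eps R_N'.
\end{equation}
Consequently, for \(0\le s<t\),
\begin{equation}
\label{eq:gap}
\int_s^t(R_N-\chi_N)\ge(t-s)R_N(s)-C_\eps .
\end{equation}
\end{proposition}

\begin{proof}
Let \(A\) and \(B\) be independent ranges at the given level, with sizes
\(a\) and \(b\). By Proposition~\ref{prop:graft},
Lemma~\ref{lem:creation}, and the symmetry between \(a\) and \(b\),
\begin{align*}
R_N'=\E\sum_{x\in A}|(x+B)\setminus A|
&\ge\frac{\eps}{2m}\,\E[ab;\,a\le b,\ a<K]\\
&\ge\frac{\eps}{4m}\,\E[ab;\,a\wedge b<K]
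\ge\frac{\eps}{4m}\,\chi_NR_N .
\end{align*}
This is \eqref{eq:growth}. Since \(R_N\) is nondecreasing and
\(\chi_N\le R_N\), on \([s,t]\) we have
\[
R_N-\chi_N\ge R_N(s)\Bigl(1-\frac{\chi_N}{R_N}\Bigr)
\ge R_N(s)\Bigl(1-C_\eps\frac{R_N'}{R_N^2}\Bigr).
\]
Integrate, using \(\int_s^tR_N'/R_N^2\le1/R_N(s)\), to obtain \eqref{eq:gap}.
\end{proof}

\section{Subcritical second moments}
\label{sec:sub}

Since \(r_N\le r_N\wedge L+r_N^2/L\), the identity \eqref{eq:local} gives,
for \(u\le t\) and \(N\ge N_0(L)\),
\begin{equation}
\label{eq:truncate}
R_N(u)\le\E[r(t)\wedge L]+\frac{S_N(u)}{L}.
\end{equation}

\begin{proposition}[Uniform second moment]
\label{prop:sub}
If \(t<t_c\), then \(\limsup_{N\to\infty}S_N(t)<\infty\).
\end{proposition}

\begin{proof}
Choose \(L>m^2e^{3t(R(t)+1)}\) and \(N\ge N_0(L)\). The function \(S_N\) is
continuous and nondecreasing, with \(S_N(0)<L\). Suppose that \(S_N(u)=L\)
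for some \(u\le t\). By \eqref{eq:truncate}, \(R_N\le R(t)+1\) on \([0,u]\).
Then \eqref{eq:integrated} gives \(S_N(u)<L\), a contradiction. Hence
\(S_N(t)<L\).
\end{proof}

\section{From avalanches to the stationary law}
\label{sec:stationary}

We use Doeblin's theorem \cite[Chapter~16]{MT}: if a Markov kernel \(P\)
satisfies \(P^n(y,\cdot)\ge p\,\nu\) for every state \(y\), for some \(n\),
some \(p>0\) and some probability measure \(\nu\), then it has a unique
stationary law, to which the chain converges in total variation from every
initial law.

\begin{proposition}[Ergodicity]
\label{prop:ergodic}
The chain on \(\Lambda_N\) has a unique stationary law \(\pi_N\), and it
converges to \(\pi_N\) in total variation from every initial law.
\end{proposition}

\begin{proof}
As \(\cN\) generates the finite group \(\Lambda_N\), some walk
\(w=(x_1,\dots,x_n)\) from \(0\) with steps in \(\cN\) visits every site.
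Require that, for \(j<n\), update \(j\) put a value at most \(1\) at
\(x_{j+1}\), and that all other values drawn in the first \(n\) updates
exceed \(1\). This forces \(\omega(1)=w\), so \(p:=\Pp(\omega(1)=w)>0\).

From any configuration, all fitnesses exceed \(1\) after \(V\) steps with
probability at least \(e^{-mV}\). With conditional probability \(p\), the
\(1\)-avalanche that starts next follows a translate of \(w\). By
Lemma~\ref{lem:regeneration}, it then leaves independent \(1+\Exp\) fitnesses
at all sites. So Doeblin's condition holds for \(P^{V+n}\).
\end{proof}

Now start the chain \(F(n)=(F_x(n))_{x\in\Lambda_N}\) from independent
\(\Exp\) fitnesses, so that its law is translation invariant. Let \(M_n\) be
the minimum of \(F(n)\), attained at \(I_n\). The \emph{locking thresholds}
are defined by \(Y_x(0)=0\) and
\[
Y_x(n+1)=
\begin{cases}
0,&x\in I_n+\cN,\\
Y_x(n)\vee M_n,&\text{otherwise}.
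\end{cases}
\]
Let \(r_{N,j}(t)\) be the number of sites refreshed by the first \(j\)
updates of the \(t\)-avalanche, and put
\[
Z_N(t):=\E\sum_{j=1}^{\eta_N(t)}r_{N,j}(t),\qquad
G_N(t):=\frac{Z_N(t)}{V\,D_N(t)} .
\]

\begin{proposition}[Locking thresholds]
\label{prop:locking}
For each \(n\), the variables \(F_x(n)-Y_x(n)\), \(x\in\Lambda_N\), are
independent and \(\Exp\). Moreover, for every \(t\ge0\) and every site \(x\),
\begin{equation}
\label{eq:cesaro}
\lim_{J\to\infty}\frac1J\sum_{n=1}^J\Pp(Y_x(n)\le t)=G_N(t).
\end{equation}
\end{proposition}

\begin{proof}
We show by induction that the first assertion holds conditionally on
\((I_j,M_j)_{j<n}\), which determines \(Y(n)\). It is true for \(n=0\).
Conditioning further on \(I_n=i\) and \(M_n=y\) fixes \(F_i(n)=y\) and
conditions each other coordinate to exceed \(y\). These coordinates stay
independent, with laws \((Y_x(n)\vee y)+\Exp\). The update then puts fresh
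\(\Exp\) values on \(i+\cN\), which contains \(i\). This completes the
induction.

By \eqref{eq:recovery}, there are infinitely many times \(n\) with \(M_n>t\).
They cut the trajectory, after a finite delay, into translated
\(t\)-avalanches. These use fresh variables, so their histories, recentred at
\(0\), are independent copies of \(\omega(t)\). The first update of such an
avalanche raises above \(t\) the threshold of every site it does not refresh.
Its later updates select minima at most \(t\), and so raise no threshold from
\([0,t]\) to above \(t\). After \(j\) of its updates, the sites with
\(Y_x\le t\) are therefore exactly those it has refreshed so far.

By the strong law of large numbers, the time average of
\(\#\{x:Y_x(n)\le t\}\) converges almost surely to \(Z_N(t)/D_N(t)\). Bounded
convergence and translation invariance give \eqref{eq:cesaro}.
\end{proof}

\begin{proposition}[Two-sided bound]
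\label{prop:bounds}
For \(0\le s<t\) and \(0<\eps\le1/15\),
\[
(1-2\eps)\Bigl(1-e^{C_\eps-(t-s)R_N(s)}\Bigr)
\le G_N(t)\le\frac{m+tS_N(t)}{V}.
\]
\end{proposition}

\begin{proof}
After \(j\) updates of a graft, the total number of refreshed sites lies
between \(r_N\vee\tilde r_{N,j}\) and \(r_N+\tilde r_{N,j}\). Each of these
two bounds gives one of the inequalities.

By the upper one, a graft adds at most
\(r_N\tilde\eta_N+\sum_j\tilde r_{N,j}\) to the sum defining \(Z_N\).
Proposition~\ref{prop:graft} gives \(Z_N'\le S_ND_N+R_NZ_N\). As
\(D_N'=R_ND_N\), this says that \((Z_N/D_N)'\le S_N\). Since
\(Z_N(0)/D_N(0)=m\) and \(S_N\) is nondecreasing, the upper bound on \(G_N\)
follows.

For the lower bound, let
\[
W_N(t):=\E\,\#\{j\le\eta_N(t):r_{N,j}(t)<K\}.
\]
A graft adds nothing to this count if \(r_N\ge K\). Otherwise it adds at most
its own count \(\#\{j\le\tilde\eta_N:\tilde r_{N,j}<K\}\).
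Proposition~\ref{prop:graft} gives \(W_N'\le\chi_NW_N\), and \(W_N(0)\le1\).
By \eqref{eq:integrated}, the inequality \(\chi_N\le R_N\), and
\eqref{eq:gap},
\[
\frac{W_N(t)}{D_N(t)}\le\exp\Bigl\{-\int_0^t(R_N-\chi_N)\Bigr\}
\le e^{C_\eps-(t-s)R_N(s)} .
\]
It remains to note that \(Z_N\ge K(D_N-W_N)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(t<t_c\), Propositions~\ref{prop:sub} and~\ref{prop:bounds} give
\(G_N(t)\to0\). The lower bound of Proposition~\ref{prop:bounds}, with
\(\eps=1/15\), then forces \(\limsup_N(t-s)R_N(s)\le60m\) for all \(s<t\). By
\eqref{eq:fatou}, letting \(t\uparrow t_c\),
\begin{equation}
\label{eq:sus}
(t_c-s)R(s)\le60m\qquad(0\le s<t_c).
\end{equation}
Taking \(s=0\) shows that \(t_c\le60\), and we saw in
Section~\ref{sec:hierarchy} that \(t_c\ge1/m\).

If \(t>t_c\), choose \(s\in(t_c,t)\). Then \(R_N(s)\to\infty\) by
\eqref{eq:fatou}, so Proposition~\ref{prop:bounds} gives
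\(\liminf_NG_N(t)\ge1-2\eps\) for every small \(\eps\). Hence
\(G_N(t)\to1\).

Finally, let \(\varphi:\mathbb R^k\to[0,1]\) be \(1\)-Lipschitz for the
supremum norm, let \(0<\delta<t_c\), and take \(N\) so large that
\(x_1,\dots,x_k\) are distinct modulo \(N\). By the first part of
Proposition~\ref{prop:locking},
\[
\bigl|\E\varphi\bigl((F_{x_i}(n))_i\bigr)
-\E\varphi\bigl((t_c+E_i)_i\bigr)\bigr|
\le\delta+\sum_{i=1}^k\Pp\bigl(|Y_{x_i}(n)-t_c|>\delta\bigr).
\]
Average over \(n\le J\) and let \(J\to\infty\).
Proposition~\ref{prop:ergodic} and \eqref{eq:cesaro} give
\[
\bigl|\E\varphi\bigl((F_{N,x_i})_i\bigr)
-\E\varphi\bigl((t_c+E_i)_i\bigr)\bigr|
\le\delta+k\bigl(G_N(t_c-\delta)+1-G_N(t_c+\delta)\bigr).
\]
Letting \(N\to\infty\) and then \(\delta\downarrow0\) proves the theorem.
\end{proof}

\section{Sharpness as a consequence}
\label{sec:sharp}

In this section \(\eps=1/15\), so that \(C_\eps=60m\), and we put
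\(\gamma:=360m\).

\begin{lemma}[Truncated means above \(t_c\)]
\label{lem:heavy}
If \(s>t_c\) and \(L\ge1\), then \(\E[r(s)\wedge L]\ge L^{1/\gamma}-1\).
\end{lemma}

\begin{proof}
Put \(\rho:=L^{1/\gamma}\). If \(\rho\le m\), then \(r(s)\wedge L\ge\rho\)
and we are done. Otherwise, since \(R_N(0)=m\) and \(R_N(s)\to\infty\), for
large \(N\) there is \(u=u_N<s\) with \(R_N(u)=\rho\). On \([0,u]\),
\eqref{eq:integrated} gives \(S_N\le m^2e^{3s\rho}\). For large \(N\), we
thus have \(R_N-\chi_N\le S_N/K\le R_N/2\) on that interval, and
\eqref{eq:growth} becomes \(R_N\le120m\,R_N'/R_N\). Using
\eqref{eq:integrated} again,
\[
S_N(u)\le m^2(\rho/m)^{\gamma}\le L .
\]
Now \eqref{eq:truncate} gives \(\rho=R_N(u)\le\E[r(s)\wedge L]+1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let \(t<t_c\). The bound on \(R(t)\) is \eqref{eq:sus}, and it implies
\(\theta(t)=0\). Since \(r(t)\) is finite, almost surely
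\(\eta_N(t)=\eta(t)\) for all large \(N\). By Fatou's lemma,
\eqref{eq:integrated} and Proposition~\ref{prop:sub},
\(D(t)\le\liminf_Ne^{tR_N(t)}<\infty\).

Let \(t>t_c\). Then \(R(t)=\infty\), and \(D(t)=\infty\) because
\(r\le m\eta\). Fix \(s\in(t_c,t)\) and an integer \(k\), and put
\(q(u):=\Pp(r(u)\ge k)\). As \(R(s)=\infty\), we have \(q>0\) on \([s,t]\).
By \eqref{eq:local}, \(r\wedge k\) may be computed on a large torus. There, a
graft of at least \(k\) sites brings the range to at least \(k\) sites, so
Proposition~\ref{prop:graft} gives
\[
q'(u)\ge q(u)\,\E[r(u);\,r(u)<k].
\]
For \(u\ge s\), Lemma~\ref{lem:heavy} with \(L=1/q(u)\) yields
\[
\E[r(u);\,r(u)<k]\ge\E[r(u)\wedge L]-Lq(u)\ge q(u)^{-1/\gamma}-2 .
\]
Thus \(y:=q^{1/\gamma}\) satisfies \(y'\ge(1-2y)/\gamma\) on \([s,t]\), and
\[
\Pp(r(t)\ge k)^{1/\gamma}\ge\tfrac12\bigl(1-e^{-2(t-s)/\gamma}\bigr).
\]
The right side is positive and does not depend on \(k\), so \(\theta(t)>0\).
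\end{proof}

\end{document}
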